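\documentclass{article}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage[parfill]{parskip}
\usepackage[a4paper, total={7in, 9in}]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{Circle problem for square-tiled surfaces.}
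\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the number of points in a disc of radius $R$ that belong to a discrete orbit of a lattice of $\SL_2(\R)$. Spectral theory evaluates this number with an error $O(R^{4/3})$. We lower the exponent to $21/16+\varepsilon$ for every non-uniform arithmetic lattice, congruence or not. As a consequence, saddle connections and cylinders on any square-tiled surface can be counted with an error $O(R^{21/16+\varepsilon})$.
\end{abstract}

\section{Introduction.}
\subsection{Circle problem for discrete orbits.}
Let $\Gamma\subset\SL_2(\R)$ be a non-uniform lattice, acting on row vectors. Let $\x_0\in\R^2$ be a nonzero vector fixed by a nontrivial unipotent element of $\Gamma$. The set $\Lambda=\x_0\Gamma$ is then discrete in $\R^2$, and we call it a \emph{discrete orbit}. The circle problem for $\Lambda$ asks for the behaviour, as $R\to\infty$, of
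\begin{equation*}
\cN_\Lambda(R):=\#\{\x\in\Lambda:|\x|\le R\}.
\end{equation*}
Up to an elementary factor, $E_\Lambda(s):=\sum_{\x\in\Lambda}|\x|^{-2s}$ is a value of an Eisenstein series of $\Gamma$. It continues meromorphically, and in $\operatorname{Re}(s)\ge1/2$ it has finitely many poles $1=s_0>s_1>\dots>1/2$, all of them simple. We write
\begin{equation}\label{eq:mainterm}
\cN_\Lambda(R)=\cM_\Lambda(R)+\Delta_\Lambda(R),\qquad \cM_\Lambda(R):=\sum_j\frac{R^{2s_j}}{s_j}\Res_{s=s_j}E_\Lambda(s).
\end{equation}

Veech \cite{Vee89} used Eisenstein series to prove that $\cN_\Lambda(R)\sim c_\Lambda R^2$, where $c_\Lambda>0$ is the residue at $s=1$. Burrin, Nevo, R\"uhr and Weiss \cite{BNRW20} gave the effective version
\begin{equation}\label{eq:spectralbound}
\Delta_\Lambda(R)=O(R^{4/3}).
\end{equation}
The points of $\Lambda$ in a disc correspond to the lifts of a cuspidal horoball that come within a given distance of a point of the hyperbolic plane. In the variable $X=R^2$, the bound \eqref{eq:spectralbound} is therefore the cuspidal case of Selberg's bound $O(X^{2/3})$ for the hyperbolic circle problem, see also Good \cite{Goo83}. Selberg's exponent has proved hard to move. For instance, the recent improvement at Heegner points by Chatzakos, Cherubini, Lester and Risager \cite{CCLR25} saves a power of $\log X$.

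If $\Gamma$ is a congruence subgroup of $\SL_2(\Z)$, then $\Lambda$ is, up to scaling, the set of primitive vectors in certain residue classes. M\"obius inversion and the classical circle problem then give $\Delta_\Lambda(R)=O(R)$. The orbits of a noncongruence subgroup have no such description in general. Second moment formulae give estimates for $\Lambda g$ for almost every $g\in\SL_2(\R)$, see Burrin and Fairchild \cite{BF} and Kelmer and Yu \cite{KY26}. However, for a given orbit of a general arithmetic lattice, \eqref{eq:spectralbound} is the best bound that we know of.

\subsection{Square-tiled surfaces.}
Much of the interest in $\cN_\Lambda(R)$ comes from flat geometry. A \emph{square-tiled surface} is a connected surface made from finitely many unit squares by gluing sides in pairs by translations. A \emph{saddle connection} is a straight segment that joins two cone points and has none in its interior. A \emph{cylinder} is a maximal family of parallel closed geodesics. These surfaces arise, for example, by unfolding billiard tables that are tiled by squares.

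Veech \cite{Vee89} showed that, if the Veech group of a translation surface is a lattice, then counting saddle connections or cylinders by length amounts to the circle problem for finitely many discrete orbits. By Gutkin and Judge \cite{GJ00}, this lattice is arithmetic exactly when the surface is a linear image of a square-tiled surface. Noncongruence groups are the rule here already in genus two, as shown by Hubert and Leli\`evre \cite{HL05}.

\subsection{Results.}
A non-uniform lattice is \emph{arithmetic} if it has a conjugate that is commensurable with $\SL_2(\Z)$. We show that the exponent $4/3$ can be lowered for all of these groups.

\begin{thm}\label{thm:main}
Let $\Lambda$ be a discrete orbit of a non-uniform arithmetic lattice of $\SL_2(\R)$. Then for $R\ge2$ we have
\begin{equation*}
\Delta_\Lambda(R)\ll_\Lambda R^{21/16}(\log R)^3.
\end{equation*}
\end{thm}

In the variable $X=R^2$, this replaces Selberg's exponent $2/3$ by $21/32+\varepsilon$. We record two consequences.

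\begin{cor}\label{cor:origami}
Let $S$ be a square-tiled surface, or the image of one under an element of $\GL_2^+(\R)$. Let $\cN_S(R)$ be either the number of saddle connections of $S$ of length at most $R$, or the number of cylinders of $S$ of circumference at most $R$. There are finitely many exponents $1=s_0>s_1>\dots>1/2$ and constants $c_j$ such that
\begin{equation*}
\cN_S(R)=\sum_jc_jR^{2s_j}+O_S\big(R^{21/16}(\log R)^3\big).
\end{equation*}
\end{cor}

\begin{cor}\label{cor:annuli}
Let $\Lambda$ be as in Theorem \ref{thm:main} and let $\varepsilon>0$. If $R\to\infty$ and $R^{5/16+\varepsilon}\le Y\le R$, then
\begin{equation*}
\cN_\Lambda(R+Y)-\cN_\Lambda(R)\sim c_\Lambda\big((R+Y)^2-R^2\big).
\end{equation*}
\end{cor}

Corollary \ref{cor:origami} is deduced in Section \ref{sec:reduction}. Corollary \ref{cor:annuli} follows at once from Theorem \ref{thm:main}, since a pole $s_j<1$ contributes $O(R^{2s_j-1}Y)=o(RY)$. By comparison, \eqref{eq:spectralbound} requires $Y/R^{1/3}\to\infty$.

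\begin{remark}
Our argument uses the fact that an arithmetic orbit lies in a lattice of $\R^2$. It does not apply to non-arithmetic Veech surfaces such as the regular octagon. We also do not expect the exponent $21/16$ to be optimal.
\end{remark}

Theorem \ref{thm:main} follows from two estimates for smoothed sums. We state them for the following class of orbits.

\begin{defi}\label{defi:primitive}
A \emph{primitive orbit} is a set $\Lambda=\cO g$, where $g\in\SL_2(\R)$ and $\cO$ is the orbit of a primitive vector of $\Z^2$ under a finite index subgroup $\Gamma\subset\SL_2(\Z)$ containing $-I$.
\end{defi}

Fix a real even Schwartz function $h$ such that $\widehat h$ equals $1$ on $[-1,1]$ and is supported on $[-2,2]$. Let $H(t):=\int_t^\infty h(u)\,du$, and define
\begin{equation*}
\cN_\Lambda(R;T):=\sum_{\x\in\Lambda}H\big(T(|\x|/R-1)\big).
\end{equation*}
The first estimate is the classical one behind \eqref{eq:spectralbound}.

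\begin{prop}\label{prop:spectral}
Let $\Lambda$ be a primitive orbit. For $R^{1/2}\le T\le R$ we have
\begin{equation*}
\cN_\Lambda(R;T)=\cM_\Lambda(R)+O_\Lambda(RT^{1/2}).
\end{equation*}
\end{prop}

The second estimate is new. It shows that oscillating sums over a thin annulus have more cancellation than spectral theory detects.

\begin{thm}\label{thm:annulus}
Let $\Lambda$ be a primitive orbit, and let $\psi$ be a Schwartz function such that $\widehat\psi$ is supported on $[1/2,2]$. For $R^{5/8}\le T\le R^{16/23}$ we have
\begin{equation*}
\cS(R,T):=\sum_{\x\in\Lambda}\psi\big(T(|\x|/R-1)\big)\ll_{\Lambda,\psi}R^{18/13}T^{-3/26}(\log R)^3.
\end{equation*}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Proposition \ref{prop:spectral} and Theorem \ref{thm:annulus}]
By Lemma \ref{lem:reduction} below we may suppose that $\Lambda$ is a primitive orbit, so that $\Lambda\subset\Z^2g$. Counting lattice points in annuli of width $R/T$ gives
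\begin{equation}\label{eq:trivial}
\sum_{\x\in\Z^2g}\big(1+T\big||\x|/R-1\big|\big)^{-4}\ll R^2/T\qquad(1\le T\le R).
\end{equation}
Hence $\cN_\Lambda(R)=\cN_\Lambda(R;T)+O(R^2/T)$. The real Schwartz function $H(t)-H(t/2)$ has Fourier transform supported on $1/2\le|\xi|\le2$. It therefore equals $2\operatorname{Re}\psi(t)$ for some $\psi$ as in Theorem \ref{thm:annulus}.

Let $R$ be large, put $T_j=2^jR^{5/8}$, and choose $J$ with $R^{11/16}\le T_J<2R^{11/16}$. Since $11/16<16/23$, we have $T_J\le R^{16/23}$. By telescoping,
\begin{equation*}
\cN_\Lambda(R)=\cN_\Lambda(R;T_0)+2\operatorname{Re}\sum_{j=1}^J\cS(R,T_j)+O(R^{21/16}).
\end{equation*}
The theorem follows because $RT_0^{1/2}=R^{18/13}T_0^{-3/26}=R^{21/16}$.
\end{proof}

The plan of combining a smoothed count with a separate treatment of a thin shell was used by Chamizo and Iwaniec for the sphere problem \cite{CI95}, and by Soundararajan and Young for the prime geodesic theorem \cite{SY13}. In those works the shell is handled by Dirichlet $L$-functions, which are not available for a noncongruence group. We use bilinear forms instead, as we now sketch.

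Write $R=VW$. A Farey dissection of order $W$ expresses a primitive vector of length about $R$ as $v\gamma$, where $v\in\Z^2$ and $\gamma\in\GL_2(\Z)$ typically have sizes $V$ and $W$. Whether $v\gamma$ lies in $\cO$ depends only on $v$ and on the coset $\gamma\Gamma$, and nothing else about $\Gamma$ is used. The length of $v\gamma g$ is very close to $v\cdot w$, where the coordinates of $w$ are the lengths of the rows of $\gamma g$. In this way $\cS(R,T)$ is reduced to sums
\begin{equation}\label{eq:sketch}
\sum_v\sum_w\alpha(v)\,\psi\big(T(v\cdot w/R-1)\big).
\end{equation}
We apply Cauchy--Schwarz and then Poisson summation in $v$. The diagonal contributes $RVT^{-1/2}$ to \eqref{eq:sketch}, which beats the spectral bound $RT^{1/2}$ as soon as $V<T$.

The cost of taking $V<T$ is that nonzero frequencies appear. They lead to exponential sums over pairs $w,w'$, and these points do not lie on a lattice. We only know that they are well spaced on average. However, after a projective change of variables the phase becomes the slope of the segment joining two points. For this phase, a fourth moment argument gives cancellation over arbitrary separated sets.

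Several of these tools are familiar. Factoring matrices in order to produce bilinear forms is central to the work of Bourgain and Kontorovich \cite{BK14}. Cauchy--Schwarz and Poisson summation for sums over $v\cdot w$ appear in the work of Friedlander and Iwaniec \cite{FI98}. We use a Whitney decomposition as in Tao, Vargas and Vega \cite{TVV98}. The fourth moment argument is in the spirit of Fefferman \cite{Fef73}, and we pass from sums to integrals as Gallagher does in \cite{Gal67}.

\subsection{Outline of the paper.}
In Section \ref{sec:reduction} we reduce Theorem \ref{thm:main} to primitive orbits and deduce Corollary \ref{cor:origami}. In Section \ref{sec:spectral} we recall two facts about Eisenstein series and prove Proposition \ref{prop:spectral}.

In Section \ref{sec:farey} we carry out the Farey dissection and study the spacing of the points $w$. Section \ref{sec:slopes} contains the fourth moment argument, which we use in Section \ref{sec:bilinear} to bound sums like \eqref{eq:sketch}. Theorem \ref{thm:annulus} is proved in Section \ref{sec:proof}.

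\subsection{Notation.}
\begin{itemize}
\item $e(t)=e^{2\pi it}$ and $\widehat f(\xi)=\int f(t)e(-t\cdot\xi)\,dt$.
\item $|\cdot|$ is the Euclidean norm, or the cardinality of a finite set. For $a,b\in\R^2$ we put $\det(a,b)=a_1b_2-a_2b_1$.
\item From Section \ref{sec:spectral} onwards $\Lambda=\cO g$ is a fixed primitive orbit with group $\Gamma$, and $\|\m\|:=|\m g|$. Angles between vectors of $\Z^2$ are measured after applying $g$.
\item A set is \emph{$\delta$-separated} if distinct points of it are at distance at least $\delta$.
\item $R$ and $T$ are large. Implied constants may depend on $\Lambda$ and on the fixed smooth functions, but not on other parameters.
\end{itemize}

\section{Reduction to primitive orbits.}\label{sec:reduction}

\begin{lem}\label{lem:reduction}
If Theorem \ref{thm:main} holds for primitive orbits, then it holds in general.
\end{lem}
\begin{proof}
The quantities in \eqref{eq:mainterm} are additive over finite disjoint unions, and $\Delta_{c\Lambda}(R)=\Delta_\Lambda(R/c)$ for $c>0$. Write the lattice as $g^{-1}\Gamma_1g$, with $g\in\SL_2(\R)$ and $\Gamma_1$ commensurable with $\SL_2(\Z)$. Then $\Lambda g^{-1}$ is a finite union of orbits of $\Gamma_2=\Gamma_1\cap\SL_2(\Z)$. Each vector of $\Lambda g^{-1}$ is fixed by a nontrivial unipotent element of $\Gamma_2$, so it is a positive multiple of a primitive vector. Finally, the orbit of a vector under $\{\pm I\}\Gamma_2$ is either its $\Gamma_2$-orbit $\cO$ or the disjoint union of $\cO$ and $-\cO$. Thus adjoining $-I$ multiplies every term of \eqref{eq:mainterm} by the same factor $1$ or $2$.
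\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:origami}]
Let $S$ be the image under $g$ of a square-tiled surface $S_0$. After scaling we may assume that $\det g=1$. The matrices of $\SL_2(\Z)$ that are derivatives of affine automorphisms of $S_0$ form a finite index subgroup $\Gamma$, see \cite{GJ00}. It has finitely many orbits on primitive vectors.

An oriented saddle connection of $S_0$ has holonomy $k\m$, where $\m\in\Z^2$ is primitive and $k$ is a positive integer. There are finitely many saddle connections in each direction, and the number with holonomy $k\m$ depends only on $k$ and on the orbit $\m\Gamma$. So $\cN_S(R)$ is a finite linear combination of functions $\cN_{\m\Gamma g}(R/k)$, to which Theorem \ref{thm:main} applies. The same argument works for core curves of cylinders.
\end{proof}

\section{Spectral theory.}\label{sec:spectral}
Write $\cO=(0,1)\gamma_0\Gamma$ with $\gamma_0\in\SL_2(\Z)$, and let $\ell$ be the width of the cusp $\mathfrak a=\gamma_0^{-1}\infty$ of $\Gamma$. Then $E_\Lambda(s)=2\ell^sE_{\mathfrak a}(gi,s)$, where $E_{\mathfrak a}$ is the Eisenstein series of that cusp. We need two standard facts, valid for every cofinite group.

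First, let $F\in C_c^\infty(0,\infty)$ have Mellin transform $\widetilde F(z)=\int_0^\infty F(r)r^{z-1}\,dr$. The expansion of an incomplete Eisenstein series \cite[Section 7.3]{Iwa02} reads
\begin{equation}\label{eq:incomplete}
\sum_{\x\in\Lambda}F(|\x|)=2\sum_j\widetilde F(2s_j)\Res_{s=s_j}E_\Lambda(s)+\frac1\pi\int_\R\widetilde F(1+2it)E_\Lambda(1/2+it)\,dt.
\end{equation}
Second, by \cite[Proposition 7.2]{Iwa02} we have
\begin{equation}\label{eq:meansquare}
\int_{-U}^U|E_\Lambda(1/2+it)|^2\,dt\ll U^2\qquad(U\ge1).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:spectral}]
Fix a smooth function $\chi_0$ on $(0,\infty)$ that vanishes near $0$ and equals $1$ for $r\ge\min_{\x\in\Lambda}|\x|$. Fix also $\chi\in C_c^\infty(1/2,2)$ equal to $1$ near $1$. Let $h_T(t)=c_Th(t)\chi(1+t/T)$, where $c_T$ is chosen so that $\int h_T=1$. Note that $c_T=1+O_A(T^{-A})$ for every $A$. The function
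\begin{equation*}
F(r):=\chi_0(r)\int_{T(r/R-1)}^\infty h_T(t)\,dt
\end{equation*}
lies in $C_c^\infty(0,\infty)$, and the left side of \eqref{eq:incomplete} is $\cN_\Lambda(R;T)+O(1)$. Integration by parts gives
\begin{equation*}
\widetilde F(z)=\frac{R^z}{z}\int h_T(t)(1+t/T)^z\,dt-\frac1z\int_0^\infty\chi_0'(r)r^z\,dr.
\end{equation*}
Since $h$ is even, we get $\widetilde F(2s_j)=R^{2s_j}/(2s_j)+O(R^2/T^2)$. The poles therefore contribute $\cM_\Lambda(R)+O(R)$. Further integrations by parts give
\begin{equation*}
\widetilde F(1+2it)\ll R(1+|t|)^{-1}(1+|t|/T)^{-2}.
\end{equation*}
By \eqref{eq:meansquare} and Cauchy--Schwarz on dyadic ranges, the integral in \eqref{eq:incomplete} is $O(RT^{1/2})$.
\end{proof}

\section{Farey dissection.}\label{sec:farey}
In this section $V$ and $W$ are parameters such that
\begin{equation}\label{eq:parameters}
VW=R,\qquad T^{1/2}\le W\le V\le T.
\end{equation}
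In particular $W$ is large and $T\le R$.

\subsection{Farey pairs.}
Arrange the primitive vectors with $\|\m\|\le W$ cyclically by argument. Two consecutive vectors form a \emph{Farey pair}. We label them $\m_1,\m_2$ so that $\|\m_1\|\le\|\m_2\|$, and we identify the pair with the matrix $\gamma$ whose rows are $\m_1,\m_2$. A vector belongs to at most two pairs.

The triangle with vertices $0,\m_1,\m_2$ contains no other lattice point, so $\gamma\in\GL_2(\Z)$. The primitive vector $\m_1+\m_2$ lies strictly between $\m_1$ and $\m_2$, so its norm exceeds $W$. It follows that $W/2<\|\m_2\|\le W$. The primitive vectors of norm greater than $W$ are exactly the vectors
\begin{equation*}
(r,s)\gamma=r\m_1+s\m_2,
\end{equation*}
where $\gamma$ is a Farey pair and $r,s$ are coprime positive integers. Each of them occurs once.

Let $\phi_\gamma$ be the angle between $\m_1$ and $\m_2$. It is acute because $W$ is large, and $\sin\phi_\gamma=(\|\m_1\|\|\m_2\|)^{-1}$. Hence
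\begin{equation}\label{eq:angle}
\phi_\gamma\ll\frac1{\|\m_1\|W},\qquad \m_2=\frac{\|\m_2\|}{\|\m_1\|}\m_1+O\left(\frac1{\|\m_1\|}\right).
\end{equation}

We call $\gamma$ \emph{regular} if $\|\m_1\|>T/W$. For $M\in\{1,2,4,\dots\}$, let $\cF_M$ be the set of regular pairs with $W/(2M)<\|\m_1\|\le W/M$. This set is empty unless
\begin{equation}\label{eq:rangeM}
M<W^2/T\le W.
\end{equation}
We define
\begin{equation*}
\cL_M:=M^{-1}\Z\times\Z,\qquad w(\gamma):=(M\|\m_1\|,\|\m_2\|)\in[W/2,W]^2\quad\text{for }\gamma\in\cF_M.
\end{equation*}
For $v=(r/M,s)\in\cL_M$, put $\alpha_{M,\gamma}(v)=1$ if $r,s$ are coprime and positive and $(r,s)\gamma\in\cO$. Put $\alpha_{M,\gamma}(v)=0$ otherwise. This function depends on $\gamma$ only through the coset $\gamma\Gamma\subset\GL_2(\Z)$.

\begin{lem}\label{lem:decomposition}
We have
\begin{equation*}
\cS(R,T)=\sum_M\sum_{\gamma\in\cF_M}\sum_{\substack{v\in\cL_M\\|v|\le4V}}\alpha_{M,\gamma}(v)\,\psi\big(T(v\cdot w(\gamma)/R-1)\big)+O(V^2).
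\end{equation*}
\end{lem}
\begin{proof}
Vectors of norm at most $W$ contribute $O(1)$, by the decay of $\psi$. The part of the sum \eqref{eq:trivial} coming from a sector of angle $\phi$ is $O((R\phi+1)R/T)$. There are $O(T^2/W^2)$ pairs that are not regular, and by \eqref{eq:angle} their angles add up to $O(T/W^2)$. Their total contribution is thus
\begin{equation*}
\ll\left(\frac{RT}{W^2}+\frac{T^2}{W^2}\right)\frac RT\ll V^2.
\end{equation*}

Now let $\gamma\in\cF_M$, so that $\phi_\gamma\ll1/T$. For $r,s>0$ and $v=(r/M,s)$, the law of cosines gives
\begin{equation*}
\|r\m_1+s\m_2\|=(r\|\m_1\|+s\|\m_2\|)(1+O(\phi_\gamma^2))=(v\cdot w(\gamma))(1+O(T^{-2})).
\end{equation*}
By the mean value theorem and \eqref{eq:trivial}, replacing the norm by $v\cdot w(\gamma)$ costs $O(R^2/T^2)=O(V^2)$ in total. Finally, $v\cdot w(\gamma)\ge W|v|/2$ because $v$ has positive coordinates. Hence the terms with $|v|>4V$ contribute $O(1)$.
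\end{proof}

\subsection{Lattice points in a strip.}
The next lemma will control the diagonal terms.

\begin{lem}\label{lem:strip}
Let $w=w(\gamma)$ with $\gamma\in\cF_M$. Then
\begin{equation}\label{eq:strip}
\#\{v\in\cL_M:|v|\le5V,\ |v\cdot w-t|\le VW/T\}\ll MV^2/T\qquad\text{for all }t\in\R.
\end{equation}
\end{lem}
\begin{proof}
Let $q$ be a coordinate of $\m_1$ of largest absolute value, so that $|q|\asymp\|\m_1\|\asymp W/M$. Let $q'$ be the corresponding coordinate of $\m_2$. These integers are coprime because $\det\gamma=\pm1$. If $v=(r/M,s)$ is counted in \eqref{eq:strip}, then \eqref{eq:angle} and \eqref{eq:rangeM} give
\begin{equation*}
rq+sq'=\frac{q}{\|\m_1\|}\,v\cdot w+O\left(\frac{VM}W\right)=\frac{qt}{\|\m_1\|}+O\left(\frac{VW}T\right).
\end{equation*}
So the integer $rq+sq'$ takes $O(VW/T)$ values. Each value determines $s$ modulo $q$. This leaves $O(1+VM/W)=O(VM/W)$ choices of $s$, and then $r$ is determined.
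\end{proof}

\subsection{Spacing of the points $w(\gamma)$.}
A single unit square may contain many of the points $w(\gamma)$, but this does not happen on average.

\begin{lem}\label{lem:paircount}
There are $O(W^2/M^2)$ pairs $\gamma,\gamma'\in\cF_M$ with $|w(\gamma)-w(\gamma')|\le2$.
\end{lem}
\begin{proof}
Put $L=W/M\ge1$, and use primes for the data of $\gamma'$. Let $A=\gamma^{-1}\gamma'\in\GL_2(\Z)$, so that $\m_i'=\m_iA$. Let $\sigma\ge1$ be the larger singular value of $g^{-1}Ag$.

We first claim that $\sigma\ll L$. Put $\lambda=\|\m_2\|/\|\m_1\|$ and $\lambda'=\|\m_2'\|/\|\m_1'\|$. The hypothesis gives $\lambda-\lambda'\ll1/L$. In both $\gamma$ and $\gamma'$, subtract $\lambda$ times the first row from the second. This does not change $\gamma^{-1}\gamma'$. By \eqref{eq:angle}, the rows of $\gamma$ now have sizes $O(L)$ and $O(1/L)$, so the columns of its inverse have sizes $O(1/L)$ and $O(L)$. The rows of $\gamma'$ now have sizes $O(L)$ and $O(1)$. Multiplying, we get $A=O(L)$, which proves the claim.

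Next we fix $A$ and count the possible $\m_1$. Each $\m_1$ gives at most two pairs $(\gamma,\gamma')$. For $B\ge1$ there are $O(B^2)$ matrices $A$ with $\sigma\le B$. In particular $O(1)$ matrices have $\sigma=1$, and these contribute $O(L^2)$. All other matrices have $\sigma\ge\sigma_0$, for some $\sigma_0>1$ depending only on $g$.

For such a matrix, let $\vartheta$ be the angle between $\m_1g$ and the direction most contracted by $g^{-1}Ag$. Then
\begin{equation*}
\sigma^2\sin^2\vartheta+\sigma^{-2}\cos^2\vartheta=\frac{\|\m_1'\|^2}{\|\m_1\|^2}=1+O(1/W),\qquad\text{so that}\qquad\sin^2\vartheta=\frac{1+O(1/W)}{\sigma^2+1}.
\end{equation*}
This confines $\vartheta$ to four intervals of length $O(1/(\sigma W))$. Distinct primitive vectors of norm at most $L$ make an angle $\gg L^{-2}$. The number of $\m_1$ is therefore $\ll1+L^2/(\sigma W)\ll L/\sigma$. Summing over $A$ in dyadic ranges of $\sigma\ll L$ gives $O(L^2)$.
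\end{proof}

\begin{cor}\label{cor:partition}
The set $\cF_M$ can be partitioned into sets $\mathcal G$ with the following properties:
\begin{enumerate}
\item[i)] Each $\mathcal G$ lies in a single coset $\gamma\Gamma$.
\item[ii)] The points $w(\gamma)$ with $\gamma\in\mathcal G$ are distinct and $1$-separated.
\item[iii)] $\sum_{\mathcal G}|\mathcal G|^{1/2}\ll(W/M)\log W$.
\end{enumerate}
\end{cor}
\begin{proof}
For each half-open unit square of the integer grid, list the $\gamma\in\cF_M$ for which $w(\gamma)$ lies in that square. Let $\mathcal G_j$ consist of the $j$-th entries of these lists. Lemma \ref{lem:paircount} gives $j^2|\mathcal G_j|\ll W^2/M^2$. Hence $\mathcal G_j$ is empty unless $j\ll W$, and $\sum_j|\mathcal G_j|^{1/2}\ll(W/M)\log W$. It remains to split each $\mathcal G_j$ into $O(1)$ parts, according to the coset of $\gamma$ and the class modulo $2\Z^2$ of its square.
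\end{proof}

\section{Exponential sums with slopes.}\label{sec:slopes}
For points $y=(\theta,u)$ and $z=(\theta',u')$ with $\theta\ne\theta'$, we write
\begin{equation*}
F(y,z):=\frac{u-u'}{\theta-\theta'}.
\end{equation*}
The aim of this section is the following estimate, in which nothing is assumed about the two sets beyond their location and spacing.

\begin{prop}\label{prop:slopes}
Let $N\ge1$ and $U\gg N^{3/2}$. Let $\cY\subset[-1/10,1/10]\times[-1,1]$ and $\cZ\subset[2/5,3]\times[-1,1]$ be $N^{-1}$-separated sets. If $|a(y)|\le1$ and $|b(z)|\le1$, then
\begin{equation*}
\sum_{y\in\cY}\sum_{z\in\cZ}a(y)b(z)e(UF(y,z))\ll|\cY|^{3/4}|\cZ|^{1/4}\big(UN^5+U^2N^3\big)^{1/4}\log(2N).
\end{equation*}
\end{prop}

We may assume that $N$ is large, as otherwise the bound is trivial. Put $\rho=N^{-1/2}$ and $\Omega=[-5,-1/5]\times[-4,4]$.

\subsection{Oscillatory integrals.}
\begin{lem}\label{lem:quadruples}
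Let $\cZ_0\subset[-\rho,\rho]^2$ be $N^{-1}$-separated. For $z_1,\dots,z_4\in\cZ_0$ let
\begin{equation*}
I=\int\chi(y)e(U\varphi(y))\,dy,\qquad\varphi(y)=F(y,z_1)+F(y,z_2)-F(y,z_3)-F(y,z_4).
\end{equation*}
Here $\chi$ is smooth and supported on $\Omega$. It may depend on the $z_i$, but its derivatives of each order are uniformly bounded. Then for every $z_1\in\cZ_0$ we have
\begin{equation*}
\sum_{z_2,z_3,z_4\in\cZ_0}|I|\ll N\left(1+\frac{N^2}U\right)(\log N)^2.
\end{equation*}
\end{lem}
\begin{proof}
Write $y=(\theta,u)$ and $z_i=(\theta_i,u_i)$. The set $\cZ_0$ has $O(N)$ points, and $O(N^{1/2})$ of them have $\theta_i$ in a given interval of length $1/N$. With the signs $+,+,-,-$, define
\begin{equation*}
d_1=\sum\pm\theta_i,\qquad d_2=\sum\pm u_i,\qquad d_3=\sum\pm\theta_i^2,\qquad d_4=\sum\pm u_i\theta_i.
\end{equation*}
Taylor expansion in the $z_i$ gives
\begin{equation}\label{eq:taylor}
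\varphi(y)=\frac{d_1u}{\theta^2}-\frac{d_2}\theta+\frac{d_3u}{\theta^3}-\frac{d_4}{\theta^2}+O(\rho^3)
\end{equation}
on $\Omega$, and every derivative of the error term is also $O(\rho^3)$. Note that $d_3,d_4\ll1/N$.

Suppose that $d:=|d_1|+|d_2|\ge C/N$ for a large constant $C$. By \eqref{eq:taylor} we have $|\nabla\varphi|\gg d$ on $\Omega$, while all derivatives of $\varphi$ are $O(d)$. Since $Ud\gg N^{1/2}$, repeated integration by parts gives $I\ll N^{-10}$. These terms are negligible, so from now on we assume that
\begin{equation}\label{eq:additive}
d_1,d_2\ll1/N.
\end{equation}
Under this condition, any three of the points leave $O(1)$ choices for the fourth.

\emph{Case 1: $|\theta_1-\theta_3|\ge1/N$ and $|\theta_1-\theta_4|\ge1/N$.} The phase $\varphi$ is linear in $u$. If we put $P=\theta_1\theta_2-\theta_3\theta_4$, the coefficient of $u$ is
\begin{equation*}
\sum\frac{\pm1}{\theta-\theta_i}=\frac{d_1(\theta^2-\theta_3\theta_4)-P(2\theta-\theta_3-\theta_4)}{\prod_i(\theta-\theta_i)}.
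\end{equation*}
Its absolute value is $\asymp|d_1f(\theta)-P|$, where $f(\theta)=(\theta^2-\theta_3\theta_4)/(2\theta-\theta_3-\theta_4)$ is bounded and $f'(\theta)=1/2+O(\rho)$. Integrating by parts in $u$, we find
\begin{equation*}
I\ll\int_{-5}^{-1/5}\big(1+U|d_1f(\theta)-P|\big)^{-2}\,d\theta\ll\frac1{U(|d_1|+|P|)}.
\end{equation*}
For the last step, bound the integrand pointwise if $|P|$ exceeds a large multiple of $|d_1|$, and take $f(\theta)$ as a new variable otherwise.

We have the identity $(\theta_1-\theta_3)(\theta_1-\theta_4)=d_1\theta_1-P$. Hence $I\ll(U|\theta_1-\theta_3||\theta_1-\theta_4|)^{-1}$. Summing over $z_3$ and $z_4$, we see that this case contributes
\begin{equation*}
\ll\frac1U\Bigg(N^{1/2}\sum_{1\le i\ll N^{1/2}}\frac Ni\Bigg)^2\ll\frac{N^3}U(\log N)^2.
\end{equation*}

\emph{Case 2: $|\theta_1-\theta_3|<1/N$ or $|\theta_1-\theta_4|<1/N$.} By symmetry we may assume the first inequality. Then \eqref{eq:additive} gives $\theta_2-\theta_4\ll1/N$. It follows that
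\begin{equation*}
d_3\ll\rho^3,\qquad d_4=\mu+O(\rho^3),\qquad\text{where }\mu:=(u_1-u_3)(\theta_1-\theta_2).
\end{equation*}
In the variable $\tau=1/\theta$, Equation \eqref{eq:taylor} now gives $\partial_\tau^2\varphi=2(d_1u-\mu)+O(\rho^3)$. By van der Corput's second derivative test \cite[Chapter VIII, \S1.2]{Ste93}, the $\theta$-integral is $O((U|d_1u-\mu|)^{-1/2})$, unless $d_1u-\mu\ll\rho^3$.

If $\mu\ne0$ and $\lambda>0$, the set of $u\in[-4,4]$ with $|d_1u-\mu|\le\lambda$ has measure $O(\lambda/|\mu|)$. Indeed, for $\lambda<|\mu|/2$ this set is empty unless $|d_1|\gg|\mu|$. Integrating over $u$, we conclude that
\begin{equation*}
I\ll\frac{\rho^3}{|\mu|}+\frac1{(U|\mu|)^{1/2}}.
\end{equation*}
Let $i=\lfloor N|u_1-u_3|\rfloor$ and $j=\lfloor N|\theta_1-\theta_2|\rfloor$, so that $i,j\ll N^{1/2}$ and $|\mu|\ge ij/N^2$. Given $i$ and $j$, there are $O(1)$ choices for $z_3$, $O(N^{1/2})$ choices for $z_2$, and then $O(1)$ choices for $z_4$. Using $I\ll1$ when $ij=0$, we see that this case contributes
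\begin{equation*}
\ll N+N^{1/2}\sum_{1\le i,j\ll N^{1/2}}\left(\frac{N^{1/2}}{ij}+\frac N{(Uij)^{1/2}}\right)\ll N(\log N)^2+\frac{N^2}{U^{1/2}}.
\end{equation*}
Since $N/U^{1/2}\le1+N^2/U$, the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:slopes}.}
Partition $\cZ$ by means of $O(N)$ squares of side $\rho$, and let $\cZ_0$ be one of the parts. The function $F(y,z)$ depends only on $y-z$. We may therefore translate $\cY$ and $\cZ_0$ together so that the square is centred at the origin. After this translation $\cY$ lies in $\Omega$, at distance $\gg1$ from its boundary. Define
\begin{equation*}
\Phi(y):=\sum_{z\in\cZ_0}b(z)e\big(U(F(y,z)-F(y,0))\big),\qquad K:=U\rho\gg N.
\end{equation*}
For a small constant $c>0$, the discs $B_y$ of radius $c/K$ around the points $y\in\cY$ are disjoint. They all lie in a fixed compact subset of the interior of $\Omega$. The Sobolev inequality in the plane gives
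\begin{equation*}
|\Phi(y)|^4\ll K^2\int_{B_y}\Big(|\Phi|^4+|K^{-1}\partial_\theta\Phi|^4+|K^{-1}\partial_u\Phi|^4\Big).
\end{equation*}
Every $y$-derivative of $F(y,z)-F(y,0)$ is $O(\rho)$. So $K^{-1}\partial_\theta\Phi$ and $K^{-1}\partial_u\Phi$ are sums of the same shape as $\Phi$, with an extra amplitude whose derivatives are bounded.

We sum over $y$, majorize the union of the discs by a fixed smooth function supported on $\Omega$, and expand the fourth powers. The factors $e(-UF(y,0))$ cancel, and we are left with the integrals of Lemma \ref{lem:quadruples}. Hence
\begin{equation*}
\sum_{y\in\cY}|\Phi(y)|^4\ll K^2|\cZ_0|N\left(1+\frac{N^2}U\right)(\log N)^2=|\cZ_0|(U^2+UN^2)(\log N)^2.
\end{equation*}
By H\"older's inequality, $\cZ_0$ contributes $O(|\cY|^{3/4}|\cZ_0|^{1/4}(U^2+UN^2)^{1/4}\log N)$ to the sum in the proposition. A second application of H\"older's inequality gives $\sum_{\cZ_0}|\cZ_0|^{1/4}\ll N^{3/4}|\cZ|^{1/4}$, and this completes the proof.\qed

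\section{Bilinear forms in a thin shell.}\label{sec:bilinear}
In this section we prove the following estimate. The function $\psi$ is as in Theorem \ref{thm:annulus}.

\begin{prop}\label{prop:bilinear}
Let $1\le V\le T$ and $T^{1/2}\le W\le T^{2/3}$, and let $M$ be a positive integer. Let $\cW\subset[W/2,W]^2$ be a $1$-separated set whose elements satisfy \eqref{eq:strip}. If $|\alpha(v)|\le1$, then
\begin{equation*}
\mathcal B:=\sum_{\substack{v\in\cL_M\\|v|\le4V}}\sum_{w\in\cW}\alpha(v)\,\psi\left(T\left(\frac{v\cdot w}{VW}-1\right)\right)\ll MV|\cW|^{1/2}\left(\frac{V^2}T+T^{1/4}W^{5/4}\right)^{1/2}\log W.
\end{equation*}
\end{prop}

\subsection{Poisson summation.}
Let $\mathcal A=W^{-1}\cW\subset[1/2,1]^2$. Fix a smooth function $\omega\ge0$ on $\R^2$ that equals $1$ for $|\eta|\le4$ and vanishes for $|\eta|\ge5$. By Cauchy--Schwarz,
\begin{equation}\label{eq:cauchy}
|\mathcal B|^2\ll MV^2\sum_{a,b\in\mathcal A}G(a,b),\qquad G(a,b):=\sum_{v\in\cL_M}\omega(\eta)\psi(t)\overline{\psi(t')},
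\end{equation}
where
\begin{equation*}
\eta=v/V,\qquad t=T(\eta\cdot a-1),\qquad t'=T(\eta\cdot b-1).
\end{equation*}
From \eqref{eq:strip} and the decay of $\psi$ we get
\begin{equation}\label{eq:diagonal}
G(a,a)\ll MV^2/T.
\end{equation}

For $a\ne b$ put $D=\det(a,b)$. If $D\ne0$, the lines $t=0$ and $t'=0$ meet at the point
\begin{equation*}
\eta_0:=D^{-1}(b_2-a_2,\,a_1-b_1),\qquad|\eta_0|=|a-b|/|D|.
\end{equation*}
Any $\kappa\in\R^2$ can then be written as $\kappa=\xi a-\xi'b$, with
\begin{equation*}
\xi=\det(\kappa,b)/D,\qquad\xi'=\det(\kappa,a)/D.
\end{equation*}
We define
\begin{equation}\label{eq:sigma}
\Sigma(\kappa):=\sum_{\substack{a,b\in\mathcal A\\D\ne0}}\frac{\omega(\eta_0)\widehat\psi(\xi)\overline{\widehat\psi(\xi')}}{|D|}\,e\big(T(\xi'-\xi)\big).
\end{equation}
By the support of $\widehat\psi$, this sum vanishes unless $|\kappa|\le6$.

\begin{lem}\label{lem:poisson}
We have
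\begin{equation*}
\sum_{a\ne b}G(a,b)\ll M\sup_\kappa|\Sigma(\kappa)|+M|\mathcal A|\frac{W^2}T\log W.
\end{equation*}
\end{lem}
\begin{proof}
Let $\delta=|a-b|$, so that $T^{-2/3}\le1/W\le\delta\le1$. Cramer's rule gives
\begin{equation}\label{eq:cramer}
D\eta=(b_2-a_2,\,a_1-b_1)+O\big((|t|+|t'|)/T\big).
\end{equation}
Suppose first that $|D|\le\delta/10$. For $|\eta|\le5$, Equation \eqref{eq:cramer} forces $|t|+|t'|\gg T\delta\ge T^{1/3}$. Hence $G(a,b)\ll MT^{-10}$. Such pairs do not contribute to \eqref{eq:sigma} either, since $D=0$ or $|\eta_0|\ge10$.

Suppose now that $|D|>\delta/10$. Then \eqref{eq:cramer} gives $\eta-\eta_0\ll(|t|+|t'|)/(T\delta)$. For $B\ge1$, the set of $v\in\R^2$ with $|t|,|t'|\le B$ lies in a rectangle with sides $O(BV/T)$ and $O(BV/(T\delta))$. Since $V\le T$ and $\cL_M$ is a union of $M$ translates of $\Z^2$, this set contains $O(MB^2/\delta)$ points of $\cL_M$. Consequently
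\begin{equation*}
G(a,b)=\omega(\eta_0)\sum_{v\in\cL_M}\psi(t)\overline{\psi(t')}+O\left(\frac M{T\delta^2}\right).
\end{equation*}
For fixed $a$, there are $O(\delta^2W^2)$ points $b\in\mathcal A$ within distance $\delta$. The error terms therefore add up to $O(M|\mathcal A|W^2T^{-1}\log W)$.

We evaluate the remaining sum by Poisson summation. The lattice dual to $\cL_M$ is $M\Z\times\Z$. For $k$ in this lattice, put $\kappa=kV/T$. Then $k\cdot v=\xi(t+T)-\xi'(t'+T)$ and $dv=V^2T^{-2}|D|^{-1}\,dt\,dt'$. Hence
\begin{equation*}
\sum_{v\in\cL_M}\psi(t)\overline{\psi(t')}=\frac{MV^2}{T^2|D|}\sum_{k\in M\Z\times\Z}\widehat\psi(\xi)\overline{\widehat\psi(\xi')}\,e\big(T(\xi'-\xi)\big).
\end{equation*}
The main terms thus add up to $MV^2T^{-2}\sum_k\Sigma(kV/T)$. Only $O(T^2/V^2)$ values of $k$ contribute, which proves the lemma.
\end{proof}

\subsection{A projective change of variables.}
\begin{lem}\label{lem:sigma}
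Uniformly in $\kappa$, we have $\Sigma(\kappa)\ll|\mathcal A|T^{1/4}W^{5/4}\log W$.
\end{lem}
\begin{proof}
Fix a large absolute constant $C$. Say that two dyadic squares of equal side are \emph{far} if their distance is at least $C$ times that side. The set $\{a\ne b\}$ is partitioned by the products $Q\times Q'$ in which $Q,Q'$ are far but their parents are not. If we write the side of $Q$ as $\delta/C$, then $\delta\le|a-b|\le3\delta$ on $Q\times Q'$. Each square occurs in $O(1)$ of these products.

Consider a product that contains a pair $(a_0,b_0)$ whose term in \eqref{eq:sigma} is nonzero. We use the subscript $0$ for the values of $D,\xi,\xi'$ at this pair. Then
\begin{equation*}
\frac1{3W}\le\delta\le1,\qquad\frac\delta5\le|D_0|\ll\delta,\qquad\kappa=\xi_0a_0-\xi_0'b_0,\qquad\xi_0,\xi_0'\in[1/2,2].
\end{equation*}
Write a point of the plane as $a=x_1a_0+x_2b_0$, and put $p=\xi_0'x_1+\xi_0x_2$. Thus $\det(\kappa,a)=D_0p$. We have $(x_1,x_2)=(1,0)+O(1/C)$ on the concentric triple $3Q$, and $(x_1,x_2)=(0,1)+O(1/C)$ on $3Q'$. In particular, $p\asymp1$ on both squares and $|D|\asymp\delta$ on $3Q\times3Q'$.

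We first separate the variables in the amplitude. On $3Q\times3Q'$, each of $\eta_0,\xi,\xi'$ is a quotient by $D$ of an affine function that is $O(\delta)$ and has bounded gradient. So the derivatives of order $j$ of
\begin{equation*}
\delta|D|^{-1}\omega(\eta_0)\widehat\psi(\xi)\overline{\widehat\psi(\xi')}
\end{equation*}
are $O_j(\delta^{-j})$. Multiply this function by a smooth cutoff that equals $1$ on $Q\times Q'$ and is supported in $3Q\times3Q'$, and expand it in a Fourier series. On $Q\times Q'$ it becomes a combination of products $\beta(a)\beta'(b)$ with $|\beta|=|\beta'|=1$. The absolute values of the coefficients have sum $O(1)$.

We now simplify the phase. Introduce the coordinates
\begin{equation*}
\theta=\frac{x_2}p,\qquad u=\frac{1-x_1-x_2}{\delta p},
\end{equation*}
and use primes for the coordinates of $b$. A direct computation shows that
\begin{equation}\label{eq:inverse}
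\frac1p=\delta u+\frac1{\xi_0'}+\left(1-\frac{\xi_0}{\xi_0'}\right)\theta,\qquad a=a_0-\delta pu\,a_0+p\theta\,(b_0-a_0),
\end{equation}
and that $D=D_0pp'(\theta'-\theta)/\xi_0'$. It follows that
\begin{equation*}
\xi'-\xi=\frac{D_0(p-p')}D=\xi_0'\,\frac{1/p'-1/p}{\theta'-\theta}=(\xi_0'-\xi_0)+\xi_0'\delta\,\frac{u-u'}{\theta-\theta'}.
\end{equation*}
Up to an additive constant, the phase $T(\xi'-\xi)$ is therefore that of Proposition \ref{prop:slopes}, with $U=\xi_0'\delta T$.

Let us check the hypotheses of that proposition. The linear form $x_1+x_2=\det(a,b_0-a_0)/D_0$ has gradient of norm at most $5$, and it equals $1$ at $a_0$ and at $b_0$. Hence
\begin{equation*}
(\theta,u)=O(1/C)\ \text{ on }Q,\qquad(\theta',u')=(1/\xi_0,0)+O(1/C)\ \text{ on }Q'.
\end{equation*}
For large $C$, the images of $Q$ and $Q'$ lie in the required rectangles. By \eqref{eq:inverse}, the distance between two points of $Q$, or of $Q'$, is $O(\delta)$ times the distance between their images. So the images of $\mathcal A\cap Q$ and $\mathcal A\cap Q'$ are $N^{-1}$-separated for some $N\ge1$ with $N\asymp\delta W$. Finally, $N^{3/2}\ll\delta T\ll U$ because $W\le T^{2/3}$.

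By Proposition \ref{prop:slopes} and the inequality $T\le W^2$, the contribution of $Q\times Q'$ to $\Sigma(\kappa)$ is
\begin{align*}
&\ll\delta^{-1}\big(\delta^6TW^5+\delta^5T^2W^3\big)^{1/4}|\mathcal A\cap Q|^{3/4}|\mathcal A\cap Q'|^{1/4}\log W\\
&\ll\delta^{1/4}T^{1/4}W^{5/4}\big(|\mathcal A\cap Q|+|\mathcal A\cap Q'|\big)\log W.
\end{align*}
The lemma follows by summing over the products with a given $\delta$, and then over the dyadic values of $\delta\le1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:bilinear}.}
Since $W\le T$, we have $W^2/T\le T^{1/4}W^{5/4}$. Thus \eqref{eq:cauchy} and \eqref{eq:diagonal}, together with Lemmas \ref{lem:poisson} and \ref{lem:sigma}, give
\begin{equation*}
|\mathcal B|^2\ll M^2V^2|\cW|\left(\frac{V^2}T+T^{1/4}W^{5/4}\log W\right).
\end{equation*}
The proposition follows on taking square roots.\qed

\section{Proof of Theorem \ref{thm:annulus}.}\label{sec:proof}
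We choose
\begin{equation*}
V=(RT)^{5/13},\qquad W=R^{8/13}T^{-5/13},
\end{equation*}
so that
\begin{equation*}
VW=R,\qquad\frac{V^2}T=T^{1/4}W^{5/4}.
\end{equation*}
The inequality $T\ge R^{5/8}$ gives $V\le T$ and $W\le T^{3/5}$. The inequality $T\le R^{16/23}$ gives $W\ge T^{1/2}$. Also $V\ge T^{10/13}\ge W$. Hence \eqref{eq:parameters} holds, and $V,W$ lie in the ranges allowed by Proposition \ref{prop:bilinear}.

Apply Lemma \ref{lem:decomposition}, and partition each $\cF_M$ as in Corollary \ref{cor:partition}. On a part $\mathcal G$, the function $\alpha_{M,\gamma}$ does not depend on $\gamma$. The set $\cW=w(\mathcal G)$ is $1$-separated, and its elements satisfy \eqref{eq:strip} by Lemma \ref{lem:strip}. Proposition \ref{prop:bilinear} therefore bounds the contribution of $\cF_M$ by
\begin{equation*}
\ll\frac{MV^2}{T^{1/2}}\log W\sum_{\mathcal G}|\mathcal G|^{1/2}\ll\frac{V^2W}{T^{1/2}}(\log R)^2.
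\end{equation*}
By \eqref{eq:rangeM} there are $O(\log R)$ values of $M$. The error $O(V^2)$ in Lemma \ref{lem:decomposition} is acceptable because $W\ge T^{1/2}$. We conclude that
\begin{equation*}
\cS(R,T)\ll\frac{V^2W}{T^{1/2}}(\log R)^3=R^{18/13}T^{-3/26}(\log R)^3.
\end{equation*}
This proves Theorem \ref{thm:annulus}, and with it Theorem \ref{thm:main}.\qed

\end{document}
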